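\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple $\frac{10}{3}$-Approximation for Coflow Scheduling\\ via Balanced Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof that Coflow Scheduling has a deterministic $\frac{10}{3}$-approximation algorithm, which implies the $\frac{140}{41}$-approximation of Rohwedder and Schnaars \cite{RS25}. The algorithm solves one textbook linear program, orients the edges along paths and cycles, and schedules a stable matching in every time slot. Its analysis is a single counting inequality at each vertex. No iterated rounding, randomized choice of deadlines, or comparison of several schedules is needed. With release dates, the same argument gives the ratio $\frac{13}{3}$, which implies their second bound of $4.36$.
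\end{abstract}

\section{Introduction}
A stage of a distributed computation often cannot begin until a whole group of data transfers has arrived. Such a group is called a coflow, and Coflow Scheduling asks in which order competing coflows should use a network.

Formally, the input is a bipartite multigraph on vertices $V = U_1 \cup U_2$ whose edge set $E$ is partitioned into coflows $E_1,\dotsc,E_n$ with weights $\omega_1,\dotsc,\omega_n \ge 0$. A schedule gives each edge $e$ a time slot $\sigma(e) \in \{1,2,\dotsc\}$ so that the edges of each slot form a matching. Coflow $E_j$ finishes at time $C^*_j = \max_{e \in E_j}\sigma(e)$. The goal is to minimize $\sum_j \omega_j C^*_j$, and $\OPT$ denotes the minimum.

The problem goes back to Chowdhury et al.\ \cite{CZS14}, and Qiu et al.\ \cite{QSZ15} found the first constant-factor approximation. It contains Concurrent Open Shop Scheduling, so no ratio below $2$ is possible unless $\mathrm{P}=\mathrm{NP}$ \cite{SS13}. Several algorithms achieve ratio $4$, and ratio $5$ with release dates \cite{AKPY17,ARN18,SG18,Fuk22}. Rohwedder and Schnaars \cite{RS25} lowered these bounds to $\frac{140}{41}$ and $4.36$. Following Im et al.\ \cite{IMPP19}, they obtain deadlines by randomly stretching a solution of a time-indexed LP. They then assign edges to blocks of time by iterated rounding, apply K\H{o}nig's Theorem in each block, average over shifts of the blocks, and compare the result with a greedy schedule. Cherniavskii et al.\ \cite{CFK26} recently reached $\frac{58}{21} < 2.77$, and $3.17$ with release dates. Their first result starts from the same deadlines, proves a sharper iterated rounding theorem, and takes the best of six schedules.

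Both proofs thus rest on the stretching argument and on an iterated rounding theorem. We show that the bound $\frac{140}{41}$ requires neither.

\subsection{Our Contribution}
We give an elementary proof of the following theorem. Since $\frac{10}{3} < \frac{140}{41}$, it contains the main theorem of \cite{RS25}.

\begin{restatable}{theorem}{rsmain}\label{thm:main}
Coflow Scheduling without release dates can be approximated within a factor of $\frac{10}{3}$ in deterministic polynomial time.
\end{restatable}

\noindent A small change to the proof also recovers their result for release dates, as $\frac{13}{3} < 4.36$.

\begin{restatable}{theorem}{rsrelease}\label{thm:release}
Coflow Scheduling with release dates can be approximated within a factor of $\frac{13}{3}$ in deterministic polynomial time.
\end{restatable}

The contribution is the simplicity of the proof. We do not reach the ratios of \cite{CFK26}, and we do not reprove the asymptotic $(2+\epsilon)$-approximation of \cite{RS25}. Table \ref{tab:compare} compares the three approaches.

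\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}\toprule
 & \cite{RS25} & \cite{CFK26} & This work\\\midrule
Ratio & $140/41$ & $58/21$ & $10/3$\\
Ratio with release dates & $4.36$ & $3.17$ & $13/3$\\
Deadlines from & stretched LP solution & stretched LP solution & LP values\\
Iterated rounding & yes & yes & no\\
Best of several schedules & yes & yes & no\\\bottomrule
\end{tabular}
\caption{Guarantees below $4$, their versions with release dates, and the tools used.}
\label{tab:compare}
\end{table}

The idea is as follows. Let $c_e$ be the LP finishing time of the coflow containing $e$. In the usual $4$-approximation, both endpoints of $e$ rank their edges by LP value, and $e$ waits for fewer than $2c_e$ edges at each of them. We orient the edges and let every vertex favor its outgoing edges by a factor of $\frac32$. If the orientation is balanced, then $e$ is preceded by fewer than $\frac43 c_e$ edges at its tail, and still by fewer than $2c_e$ edges at its head. The rankings of different vertices may now conflict, but stable matchings resolve this at no cost. Hence $e$ is scheduled by time $(\frac43+2)c_e$.

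The tools are known. The LP consists of Queyranne's single-machine inequalities \cite{Que93} for unit jobs. Inequalities of this kind were used for data migration by Kim \cite{Kim05} and for coflows in \cite{AKPY17}. The orientation comes from the standard pairing argument behind Euler partitions, see for example \cite{Gab76}. Coloring edges by repeated stable matchings, with the two endpoints ranking edges differently, is Galvin's method \cite{Gal95}, see also \cite{BKW97}. The closest earlier work is \cite{CFK26}, which applies Galvin's method to coflows with release dates in combination with iterated rounding. It also refines the greedy algorithm by reversing edge priorities to balance the demand on early time slots. What we add is Lemma \ref{lem:deadlines}, which reads suitable rankings directly off the LP solution.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and recalls stable matchings. Section \ref{sec:framework} states two lemmas and derives Theorem \ref{thm:main} from them, and Section \ref{sec:proofs} proves the lemmas. Appendix \ref{sec:app} treats release dates, edge multiplicities given in binary, and an alternative LP of polynomial size.

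\section{Preliminaries}\label{sec:prelim}
As in \cite{RS25}, parallel edges are listed individually and treated as distinct edges. We assume that no coflow is empty, and we write $\delta(v)$ for the set of edges at vertex $v$.

The only result we use without proof is the ellipsoid method \cite{GLS88}: an LP in which every constraint has polynomial encoding length can be solved in polynomial time, provided that one can test a rational point for feasibility in polynomial time and return a violated constraint if there is one.

Suppose that each vertex ranks its incident edges in a strict order of preference. A matching $M$ is \emph{stable} if every edge $e \notin M$ has an endpoint that prefers some edge of $M$ to $e$. We recall the classical existence theorem together with its proof.

\begin{theorem}[\cite{GS62}]\label{thm:gs}
In a bipartite multigraph, a stable matching exists for all preferences and can be found in polynomial time.
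\end{theorem}
\begin{proof}
Let each non-isolated vertex of $U_1$ choose its favorite edge. If the chosen edges form a matching, it is stable. Otherwise two chosen edges $e,f$ meet in some $w \in U_2$, where, say, $w$ prefers $f$. Delete $e$ and recursively find a stable matching $M$. As $f$ is the favorite of its endpoint in $U_1$, either $f \in M$ or $w$ prefers an edge of $M$ to $f$. In both cases $w$ prefers an edge of $M$ to $e$, so $M$ remains stable when $e$ is put back.
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}
The algorithm first gives every edge two deadlines, one at each endpoint. It then schedules every edge before the sum of its two deadlines.

\subsection{Endpoint Deadlines}
We use an LP with one variable $c_j$ per coflow. For $e \in E_j$ we write $c_e := c_j$.
\begin{equation}\tag{LP}\label{lp}
\min\ \sum_{j=1}^n \omega_j c_j \qquad \text{s.t.} \qquad \sum_{e \in S} c_e \ \ge\ \frac{|S|(|S|+1)}{2} \qquad \forall v \in V,\ \forall S \subseteq \delta(v)
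\end{equation}
In any schedule, the edges of a set $S \subseteq \delta(v)$ occupy distinct slots, and these add up to at least $1 + \dotsb + |S|$. So the finishing times of a schedule are feasible, and the value of \eqref{lp} is at most $\OPT$. Single edges give $c_j \ge 1$. To look for a violated constraint, it suffices to test, for each $v$ and $k$, a set of $k$ edges of $\delta(v)$ with the smallest values $c_e$. Thus \eqref{lp} can be solved in polynomial time.

\emph{Endpoint deadlines} are numbers $d_v(e) > 0$, one for each $v \in V$ and $e \in \delta(v)$. We call them \emph{feasible} if
\begin{equation}\label{eq:feasible}
|\{e \in \delta(v) : d_v(e) \le t\}| \ \le\ t \qquad \text{for all } v \in V \text{ and all real } t > 0.
\end{equation}
In other words, each vertex could meet its own deadlines if it did not have to coordinate with its neighbors.

\begin{restatable}{lemma}{rsdeadlines}\label{lem:deadlines}
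From any feasible point $c$ of \eqref{lp} one can compute in polynomial time feasible endpoint deadlines with $d_u(e) + d_v(e) = \frac{10}{3}c_e$ for every edge $e = uv$.
\end{restatable}

\subsection{Edge Assignments with Guarantees}
The price of coordination is bounded by the next lemma, which is Galvin's argument \cite{Gal95} in our notation.

\begin{restatable}{lemma}{rsschedule}\label{lem:schedule}
From any feasible endpoint deadlines one can compute in polynomial time a schedule with $\sigma(e) \le d_u(e) + d_v(e) - 1$ for every edge $e = uv$.
\end{restatable}

\subsection{Main Theorem}

\rsmain*
\begin{proof}
Compute an optimal solution $c$ of \eqref{lp} and apply Lemmas \ref{lem:deadlines} and \ref{lem:schedule}. Every edge of $E_j$ is scheduled by time $\frac{10}{3}c_j$, so
\[
\sum_{j=1}^n \omega_j C^*_j \ \le\ \frac{10}{3}\sum_{j=1}^n \omega_j c_j \ \le\ \frac{10}{3}\cdot\OPT. \qedhere
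\]
\end{proof}

\section{Deadlines and Edge Assignments}\label{sec:proofs}

\subsection{Deadlines using a Balanced Orientation}
We first orient the edges so that each vertex is balanced below every threshold.

\begin{lemma}\label{lem:orient}
One can orient $E$ in polynomial time so that, for every vertex $v$ and every real $s$, the numbers of entering and leaving edges in $\{e \in \delta(v) : c_e \le s\}$ differ by at most one.
\end{lemma}
\begin{proof}
At each vertex $v$, sort $\delta(v)$ by increasing $c_e$ and pair the first edge with the second, the third with the fourth, and so on. Split $v$ into one copy for each pair, and one more copy for the last edge if it is unpaired. All degrees are now at most two, so the graph consists of disjoint paths and cycles. Orient each of them consistently. Then every pair at $v$ has one entering and one leaving edge. The set $\{e \in \delta(v) : c_e \le s\}$ is an initial segment of the sorted list, so it consists of whole pairs and at most one further edge.
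\end{proof}

\rsdeadlines*
\begin{proof}
Take the orientation of Lemma \ref{lem:orient} and set
\[
d_v(e) := \begin{cases} \frac43 c_e & \text{if $e$ leaves $v$,}\\[2pt] 2c_e & \text{if $e$ enters $v$.}\end{cases}
\]
The two deadlines of $e$ add up to $\frac{10}{3}c_e$. To verify \eqref{eq:feasible}, fix $v$ and $t > 0$, and let $k$ be the number of edges $e \in \delta(v)$ with $d_v(e) \le t$. These are exactly the entering edges of $P$ and the leaving edges of $Q$, where
\[
P := \{e \in \delta(v) : c_e \le \tfrac12 t\} \quad\subseteq\quad Q := \{e \in \delta(v) : c_e \le \tfrac34 t\}.
\]
Let $p = |P|$ and $q = |Q|$. Clearly $k \le q$. Lemma \ref{lem:orient} gives $k \le \frac{p+1}{2} + \frac{q+1}{2}$, that is, $p \ge 2k - q - 2$. The constraint of \eqref{lp} for the set $Q$ therefore yields
\[
q(q+1) \ \le\ 2\sum_{e \in Q} c_e \ \le\ tp + \tfrac32 t(q-p) \ =\ \tfrac12 t(3q-p) \ \le\ t(2q+1-k).
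\]
On the other hand, since $k \le q$,
\[
q(q+1) \ =\ k(2q+1-k) + (q-k)(q-k+1) \ \ge\ k(2q+1-k).
\]
As $2q+1-k > 0$, the two displays together give $k \le t$.
\end{proof}

\subsection{Scheduling using Stable Matchings}

\rsschedule*
\begin{proof}
Let each vertex $w$ prefer edges with smaller $d_w$, breaking ties arbitrarily. In slots $1,2,\dotsc$, schedule a stable matching of the edges that remain (Theorem \ref{thm:gs}). This matching is nonempty as long as edges remain, so there are at most $|E|$ rounds.

Fix an edge $e = uv$. By stability, each slot before $\sigma(e)$ contains an edge $f \ne e$ that meets $e$ in an endpoint $w \in \{u,v\}$ with $d_w(f) \le d_w(e)$. By \eqref{eq:feasible} with $t = d_w(e)$, there are at most $d_w(e) - 1$ such edges at $w$, because $e$ itself is counted in \eqref{eq:feasible}. Each of them is scheduled only once. Hence $\sigma(e) - 1 \le (d_u(e) - 1) + (d_v(e) - 1)$.
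\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Coflow Scheduling with Release Dates}
Here each coflow has an integer release date $r_j \ge 0$, and a schedule must satisfy $\sigma(e) > r_j$ for all $e \in E_j$.

\rsrelease*
\begin{proof}
Add the valid constraints $c_j \ge r_j + 1$ to \eqref{lp}, solve it, and apply Lemma \ref{lem:deadlines}. In each slot, schedule a stable matching of the remaining edges that are already released, skipping ahead to the next release date if there are none. For $e = uv \in E_j$, the count in the proof of Lemma \ref{lem:schedule} applies to the slots $r_j+1,\dotsc,\sigma(e)-1$. Hence $\sigma(e) \le r_j + d_u(e) + d_v(e) - 1 \le \frac{13}{3}c_j$, and it remains to sum over the coflows.
\end{proof}

\subsection{High Edge Multiplicities}
Suppose that the input lists \emph{flows}, each consisting of $m$ parallel edges of one coflow, with $m$ written in binary. The output is then a list of matchings, each with the interval of slots in which it is used. In \cite{RS25} this setting costs an additional factor of $1+\epsilon$. Theorems \ref{thm:main} and \ref{thm:release} carry over without loss, because each step can be run on the compact input.

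\emph{Solving the LP.} Sort $\delta(v)$ by $c_e$, keeping the edges of each flow together. The slack of the constraint for the first $k$ edges is a concave function of $k$ between two consecutive flow boundaries. So only prefixes ending at such a boundary need to be tested.

\emph{Orienting.} Orient $\lfloor m/2 \rfloor$ edges of each flow in each direction, and apply Lemma \ref{lem:orient} to the leftover edges, of which there is at most one per flow. All edges of a flow have the same value $c_e$, so the conclusion of the lemma holds for the whole graph.

\emph{Scheduling.} Each flow now consists of at most two classes of edges with identical deadlines. Keep one edge from every released class that is not yet exhausted, and compute a stable matching of these edges. Repeat it until a class is exhausted or another coflow is released, and then recompute. The number of such phases is linear in the number of flows. In every slot, each released edge $e$ that is still waiting meets a scheduled edge $f$ in an endpoint $w$ with $d_w(f) \le d_w(e)$, where $f$ may belong to the class of $e$. The analysis uses nothing else about the matchings.

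\subsection{An LP of Polynomial Size}
The ellipsoid method can be avoided in Theorem \ref{thm:main} by solving the time-indexed relaxation of \cite{IMPP19,Fuk22} instead. It has the same objective, additional variables $x_{t,e} \ge 0$ for $t = 1,\dotsc,|E|$ and $e \in E$, and the constraints
\[
\sum_t x_{t,e} = 1 \quad \forall e, \qquad\quad \sum_{e \in \delta(v)} x_{t,e} \le 1 \quad \forall v, t, \qquad\quad \sum_t t\cdot x_{t,e} \le c_e \quad \forall e.
\]
Its value is at most $\OPT$, since some optimal schedule has no idle slot. For $S \subseteq \delta(v)$, the numbers $y_t := \sum_{e \in S} x_{t,e}$ lie in $[0,1]$ and add up to $|S|$. Therefore $\sum_{e \in S} c_e \ge \sum_t t\cdot y_t \ge 1 + \dotsb + |S|$. So $c$ is feasible for \eqref{lp}, which is all that Lemma \ref{lem:deadlines} requires.

\end{document}
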